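\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\dist}{\mathcal{F}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\prices}{\mathbf{p}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\eps}{\varepsilon}

\title{Posted Prices for XOS Buyers, One Buyer at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman, Gravin and Lucier proved that, for independent buyers with XOS
valuations, static anonymous item prices recover half of the expected welfare
of any given allocation algorithm. Up to an additive $\eps$, such prices can be
computed from samples in polynomial time.

We give a simpler proof of the whole theorem, by induction on the buyers. Every
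unsold item carries a credit that never exceeds its price, so every purchase
pays for the credit it removes. The induction step concerns one buyer and one
fixed set of items. It works at all prices, which reduces the sampling analysis
to the variance of an average. The proof uses no hybrid valuation profiles, sale
probabilities, duality or tail bounds, and it allows the arrival order to be
chosen adaptively.
\end{abstract}

\section{Introduction}

A seller with many goods and uncertain demand can do something very plain: put a
price on each good and let the customers choose as they come. Nobody has to bid,
and nobody gains by misrepresenting his preferences. The danger is that an early
customer takes a good that a later one needs much more.

Feldman, Gravin and Lucier~\cite{FGL15} showed that for fractionally subadditive
(XOS) buyers this costs at most half of the welfare. Their analysis and its later
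simplifications look at the sale as a whole. They compare the random set of items
that gets sold with a random benchmark allocation. These two objects depend on
the same valuations, so the proofs separate them by drawing a second valuation
profile and mixing it with the first. This suggests a question:

\begin{quote}
Can the guarantee be verified one buyer at a time, without keeping track of what
the others buy?
\end{quote}

We show that it can. The benchmark is summarized in advance by one number for
each buyer and item, and a short induction does the rest.

\subsection{Our model}

There is a set $M$ of $m$ items and a set $[n]$ of buyers. Buyer $i$ has a
monotone valuation $v_i:2^M\to[0,1]$ with $v_i(\emptyset)=0$, drawn from a
distribution $\dist_i$ independently of the other buyers. We write
$\vals\sim\dist$ for the profile. An allocation $\mathbf{X}=(X_1,\dots,X_n)$
consists of disjoint bundles, and its welfare is
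$\SW(\mathbf{X})=\sum_i v_i(X_i)$.

\subsection{Anonymous Posted Price Mechanisms}

The seller fixes nonnegative prices $\prices=(p_j)_{j\in M}$, independently of
the realized valuations. The buyers then arrive one by one. If the set $R$ is
still unsold when buyer $i$ arrives, he buys a bundle that attains
\[
  u_i(R)=\max_{S\subseteq R}\Big(v_i(S)-\sum_{j\in S}p_j\Big).
\]
An adversary chooses who arrives next and breaks ties between bundles. It may use
the prices and everything that has happened so far, including the valuations of
the buyers who have arrived. It does not see the valuations of those still to
come. A fixed arrival order is a special case.

\subsection{Our results}

We prove the main theorem of~\cite{FGL15} (Theorem~3.1 there) under the same
assumptions and with the same guarantee.

\medskip\noindent\textbf{Theorem: [Half of the benchmark for XOS]}
Given samples from $\dist$, XOS queries and a black-box allocation algorithm
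$\alg$, one can compute in time $\mathrm{poly}(m,n,1/\eps)$ item prices whose
expected welfare is at least $\frac12\E[\SW(\alg(\vals))]-\eps$ under every
arrival order.

\medskip
Our contribution is the proof, which takes about a page and relies on no outside
result. The earlier proofs are not long either, so we list the steps that have
been removed.
\begin{itemize}
\item \textbf{No hybrid profiles.} The benchmark allocation and the run of the
mechanism never occur in the same expectation. There is nothing to decouple and no
exchange of variables to justify.
\item \textbf{No accounting over the whole sale.} We do not bound total revenue
and total utility separately, and we never consider which items end up sold or
with what probability. One induction step replaces all of this. The same step
handles adaptive orders, an extension that~\cite{FGL15} remark on without
writing out.
\item \textbf{No perturbation or concentration argument.} The induction applies
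directly to the sampled prices. The error terms of~\cite{FGL15}, the Hoeffding
bound, the union bound and the failure event give way to one variance estimate.
\end{itemize}

\paragraph{An Illustrating Example.}
Take a single item at price $p$, and let $\mu=\E[\max_i v_i]$. Suppose that some
buyers are known to obtain expected welfare at least $c$ from the item, where
$c\le p$. Put one more buyer $i$ ahead of them. If he declines, we still get $c$.
If he buys, we get $v_i\ge c+(v_i-p)$. The guarantee therefore rises to
$c+\E[(v_i-p)^+]$, where $x^+=\max\{x,0\}$. We round it down to $p$ if necessary,
so that the step can be repeated. After all the buyers have been added, the
guarantee is
\[
  \min\Big\{p,\ \sum_i\E[(v_i-p)^+]\Big\}\ \ge\ \min\{p,\ \mu-p\},
\]
which equals $\mu/2$ at $p=\mu/2$. For XOS buyers, the same step can be taken for
all items at once.

\subsection{Related work}

The single-item statement is the classical prophet inequality. A fixed threshold
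suffices for it by Samuel-Cahn~\cite{SC84}, and the threshold $\mu/2$ appears in
Kleinberg and Weinberg~\cite{KW12}. Three ingredients below come
from~\cite{FGL15}: the definition of an item's contribution, the prices (half of
the average sampled contribution), and the idea of bounding a buyer's utility by
the available part of his benchmark bundle.

The theorem has been reproved several times. D\"utting, Feldman, Kesselheim and
Lucier~\cite{DFKL20} derive it from their framework of balanced prices, whose
extension theorem uses an independent second profile. The closest work to ours is
that of Correa, Cristi, Fielbaum, Pollner and Weinberg~\cite{CCFPW24} and of Braun
and Kesselheim~\cite{BK23}. Both bound the welfare at arbitrary prices by a
minimum over the possible sets of sold items. They prove this with the
revenue--utility split and hybrid profiles, and then obtain prices from a fixed
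point and from LP duality, respectively. For an optimal benchmark and a fixed
order, the inequality of our Lemma~\ref{lem:main} follows by specializing
\cite[Lemma~1]{BK23} to XOS buyers, so we claim no novelty for the inequality
itself. Recent treatments~\cite{KR26,RS26} continue to argue through the
probability that each item is sold.

Backward induction is the standard tool of optimal stopping. Item-by-item value
functions give factor-two guarantees in online matching (Alaei, Hajiaghayi and
Liaghat~\cite{AHL12}) and in assortment optimization (Rusmevichientong, Sumida and
Topaloglu~\cite{RST20}). In those works the policy follows the value function and
changes over time. We borrow the idea of an additive value function, but cap it
at the posted prices and use it only in the analysis. The cap is what lets the
induction handle static prices and an unknown order. We have not found this proof
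of the theorem in the literature.

A different line of work removes the additive error. D\"utting et
al.~\cite{DKLRS24} and Rubinstein and Singla~\cite{RS26} obtain a
$(\frac12-\eps)$ fraction of the optimum from samples when the arrival order is
known, by considerably longer arguments. The latter also use linearity of
expectation in place of a union bound over the items, as we do.

\section{Preliminaries}

\paragraph{Valuation class.}
A valuation is \emph{XOS} if it is the pointwise maximum of a family of
nonnegative additive set functions. Every monotone submodular valuation is XOS.

\paragraph{Computational model.}
We can draw independent profiles from $\dist$ and run a possibly randomized
algorithm $\alg$ that maps a profile to an allocation. For a sampled valuation
$v_i$ and a bundle $T$, an \emph{XOS query} returns a nonnegative additive
function $A$ such that $A(T)=v_i(T)$ and $A(S)\le v_i(S)$ for all $S\subseteq M$.
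Each sample, call or query counts as one step.

\section{Posted Prices for XOS Valuations}

\begin{theorem}[Feldman, Gravin and Lucier]\label{thm:main}
Let $\dist$ be a product distribution over XOS valuations with values in $[0,1]$.
Assume sample access to $\dist$, black-box access to an allocation algorithm
$\alg$, and XOS queries for the sampled valuations. For every $\eps>0$, one can
compute item prices in time $\mathrm{poly}(m,n,1/\eps)$ such that, for every
arrival order, adaptive or not, the posted price mechanism has expected welfare
at least
\[
  \tfrac12\,\E_{\vals\sim\dist}[\SW(\alg(\vals))]-\eps .
\]
\end{theorem}

\paragraph{Implications.}
If $\alg$ achieves an $\alpha$ fraction of the optimal welfare, the prices achieve
an $\alpha/2$ fraction, less $\eps$. The applications in~\cite{FGL15} to XOS,
submodular and gross substitutes valuations follow by choosing $\alg$ as is done
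there. Given demand queries, the sale can also be run as a direct mechanism with
one query per buyer, in which sold items are priced above $1$. That mechanism is
dominant strategy incentive compatible, since a buyer's report affects neither
the prices nor the set he chooses from.

\paragraph{Proof of Theorem~\ref{thm:main}.}
We define the contributions of the items, bound the welfare at arbitrary prices,
and then substitute the sampled prices.

Consider the following \emph{benchmark experiment}. Draw $\vals\sim\dist$, compute
$\mathbf{X}=\alg(\vals)$, and let $A_i$ be the answer to the XOS query for $v_i$
and $X_i$. Put $w_{ij}=A_i(\{j\})$ if $j\in X_i$, and $w_{ij}=0$ otherwise. Then
\begin{equation}\label{eq:xos}
  v_i(S)\ \ge\ \sum_{j\in S}w_{ij}\qquad\text{for every }S\subseteq M,
\end{equation}
with equality at $S=X_i$. Let $w_j=\sum_i w_{ij}$ and $\mu_j=\E[w_j]$. The bundles
are disjoint, so $w_j=\max_i w_{ij}\in[0,1]$. The equality cases of~\eqref{eq:xos}
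give $\sum_j\mu_j=\E[\SW(\alg(\vals))]$.

\begin{lemma}\label{lem:main}
At any fixed prices $\prices\ge0$ and under any arrival order, adaptive or not,
the expected welfare is at least $\sum_{j\in M}\min\{p_j,\ \mu_j-p_j\}$.
\end{lemma}

\begin{proof}
Let $g_{ij}=\E[(w_{ij}-p_j)^+]$. For a fixed set $R$, applying~\eqref{eq:xos} to
$S=\{j\in R: w_{ij}>p_j\}$ and taking expectations gives
\begin{equation}\label{eq:one}
  \E_{v_i\sim\dist_i}[u_i(R)]\ \ge\ \sum_{j\in R}g_{ij}.
\end{equation}
For a set $N$ of buyers, define the \emph{credit} of item $j$ to be
\[
  c_j(N)=\min\Big\{p_j,\ \sum_{i\in N}g_{ij}\Big\}.
\]
We show by induction on $|N|$ that, \emph{whatever the adversary does, the buyers
in $N$ obtain expected welfare at least $\sum_{j\in R}c_j(N)$ from any initial set
$R$ of items.}

For $N=\emptyset$ the bound is $0$. Otherwise, let $i$ be the first buyer and let
$N'=N\setminus\{i\}$. Condition on $v_i$ and on the bundle $S$ that he buys. By
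independence, the buyers in $N'$ still have their original distribution, so the
induction hypothesis applies to $N'$ and $R\setminus S$. The conditional expected
welfare is therefore at least
\[
  v_i(S)+\sum_{j\in R\setminus S}c_j(N')
  \ \ge\ v_i(S)-\sum_{j\in S}p_j+\sum_{j\in R}c_j(N')
  \ =\ u_i(R)+\sum_{j\in R}c_j(N'),
\]
where we used $c_j(N')\le p_j$. Averaging over $v_i$ and using~\eqref{eq:one}, we
get at least $\sum_{j\in R}\big(g_{ij}+c_j(N')\big)\ge\sum_{j\in R}c_j(N)$. This
completes the induction.

The lemma is the case $N=[n]$, $R=M$, because
$\sum_i g_{ij}\ge\E[\max_i w_{ij}-p_j]=\mu_j-p_j$.
\end{proof}

To compute prices, run the benchmark experiment $t=\lceil(m/\eps)^2\rceil$ times
independently, and let $p_j$ be half of the average of the observed values of
$w_j$. This takes time $\mathrm{poly}(m,n,1/\eps)$. Each $p_j$ is nonnegative, with
mean $\mu_j/2$ and variance at most $1/t$, so
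$\E|p_j-\mu_j/2|\le1/\sqrt t\le\eps/m$. The actual buyers are independent of the
samples. Conditioned on $\prices$, Lemma~\ref{lem:main} therefore bounds their
expected welfare from below by
\begin{equation}\label{eq:final}
  \sum_{j}\min\{p_j,\ \mu_j-p_j\}
  \ =\ \tfrac12\,\E[\SW(\alg(\vals))]-\sum_{j}\big|p_j-\mu_j/2\big| .
\end{equation}
The last sum has expectation at most $\eps$, and the theorem follows.\qed

\section{Discussion and Open Problems}

We close with two remarks and a question.

First, as in~\cite{FGL15}, the expectation in Theorem~\ref{thm:main} includes the
samples used to set the prices. A high-probability version is immediate, because
the loss in~\eqref{eq:final} does not depend on the order. Run the algorithm with
$\eps\delta$ in place of $\eps$. By Markov's inequality, with probability at least
$1-\delta$ the resulting prices meet the guarantee for all orders simultaneously.
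The exact prices $p_j=\mu_j/2$ meet it with no additive loss.

Second, the standard example shows that the constant $\frac12$ cannot be improved.
Take one item and $0<x<1$. The first buyer has value $x$. The second has value $1$
with probability $x$, and $0$ otherwise. No price yields expected welfare above
$x$, while the expected optimum is $2x-x^2$. The ratio tends to $\frac12$ as
$x\to0$.

Finally, the induction uses the XOS assumption only through~\eqref{eq:one}, an
additive lower bound on a buyer's expected utility. For subadditive buyers,
whether item prices can achieve a constant fraction of the optimum is listed as
open in~\cite{MNPSSS26}. Can that case be treated by a similar induction, with a
credit that is assigned to sets of items and is no longer additive?

\end{document}
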